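\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}_\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[A filtration for homologically fibered links]
{A filtration proof of the factorization formula
for homologically fibered links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, Secondary 57K14, 57Q10}
\keywords{Homology cylinder, homologically fibered link,
Magnus matrix, Reidemeister torsion}

\begin{abstract}
Goda and Sakasai showed that the noncommutative Reidemeister torsion of
the exterior of a rationally homologically fibered link is a product of
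three factors, coming from a meridian, from the Magnus matrix of a
homology cylinder and from the torsion of that cylinder.
We give a short proof of their formula.
After one elementary change of basis, the chain complex of the exterior
has a filtration whose three quotients give these three factors.
No group presentation and no theorem on $3$-manifold groups is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The exterior of a fibered link is a mapping torus, and its Reidemeister
torsion is determined by the action of the monodromy on the twisted
chains of the fiber. This calculation is classical
(compare Milnor \cite{milnor2}).
When the link is not fibered, cutting along a Seifert surface gives a
sutured manifold in the sense of Gabai \cite{gabai} which is not a
product, and there is no monodromy.

The sutured manifold may nevertheless have the homology of a product.
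It is then a {\it homology cylinder}, and Sakasai \cite{sakasai}
attached two invariants to it: the Magnus matrix, which replaces the
monodromy, and a relative torsion, which vanishes for products.
Goda and Sakasai \cite[Section 5]{gs} proved that for a
{\it rationally homologically fibered link} $L$ these invariants
determine the torsion of the exterior $E(L)$, by the formula
\[\tau_\Gamma(E(L))=\tau^+_\Gamma(M)\cdot
\bigl(I-\rho(\mu)r_\Gamma(M)\bigr)\cdot(1-\rho(\mu))^{-1}.\]
Earlier factorizations of this kind are due to Kirk--Livingston--Wang
\cite{klw} for closures of string links and to Sakasai \cite{sakasai}
for closures of homology cylinders. For commutative coefficients,
Florens--Massuyeau \cite{fm} later combined the two invariants into a
functor.

The proof in \cite{gs} computes every term from presentations of
$\pi_1(M)$ and $\pi_1(E(L))$. One must then show that the presentation
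complexes have the correct torsions. This uses results of Epstein on
deficiency, of Harlander--Jensen on homotopy types of $2$-complexes and
of Waldhausen on Whitehead groups, together with a separate argument for
reducible $M$. The proof also needs a Fox calculus formula for the Magnus
matrix and a block matrix calculation. The streamlined version for knots
in \cite{gs10} rests on the same results.

In this paper we prove the formula, in its full generality, directly
from the definitions. Up to collapses, $E(L)$ is obtained from $M$ by
attaching a meridian and one square for each loop of a spine of the
Seifert surface. The definition of the Magnus matrix says that certain
$1$-chains bound in $M$. We subtract the bounding $2$-chains from the
squares. The chain complex of $E(L)$ then visibly contains an algebraic
mapping torus of the Magnus matrix, and the quotient is the relative
complex of $M$. All the complexes whose torsions we take are acyclic.
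Hence we also avoid the homology bases, and the torsion of a long exact
sequence, which a Mayer--Vietoris calculation would require.

The tools are standard. The description of the chain complex of a
manifold in terms of its cut along a hypersurface is well known.
The closest use of it that we know is by Farber--Ranicki
\cite[Sections 2 and 3]{fr}, who simplify this complex by algebraic
elimination. They cancel the cells coming from the hypersurface and keep
the relative cells of the cobordism. Here it is the relative cells that
are split off, and the Magnus matrix is what remains.

Sections \ref{sec:cylinder} and \ref{sec:invariants} recall the objects
in the formula. There we reprove, by the arguments of Crowell--Trotter
\cite{ct} and Strebel \cite{strebel}, the facts that make them well
defined, so that no result of \cite{gs} is assumed.
The proof of the formula is in Section \ref{sec:factorization}.

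\section{Homology cylinders and homologically fibered links}
\label{sec:cylinder}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with
$n\ge1$ boundary components, and put $m=2g+n-1$.
Fix a point $p\in\partial\Sigma$ and a spine $S\subset\Sigma$ which is
a bouquet of oriented loops $\gamma_1,\dots,\gamma_m$ at $p$.

\begin{definition}
Let $M$ be a compact oriented $3$-manifold, and let
$i_+,i_-:\Sigma\to\partial M$ be embeddings which respectively preserve
and reverse the orientation. Suppose that they agree on
$\partial\Sigma$, and that their images cover $\partial M$ and meet only
in $i_\pm(\partial\Sigma)$. We call $(M,i_+,i_-)$ a {\it rational
homology cylinder} if both $i_+$ and $i_-$ induce isomorphisms on
rational homology.
\end{definition}

Let $L\subset S^3$ be an oriented $n$-component link with a connected
Seifert surface $R$ of genus $g$, which we identify with $\Sigma$.
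Remove a product neighborhood of $R$ from $E(L)$, and shrink the
remaining annuli of $\partial E(L)$ to their cores.
The result is the {\it complementary sutured manifold} $(M,i_+,i_-)$
for $R$, and
\begin{equation}\label{eq:glue}
E(L)=M\cup(\Sigma\times[0,1]),\qquad
(x,0)\sim i_-(x),\quad (x,1)\sim i_+(x).
\end{equation}
We write $p$ also for the base point $i_+(p)=i_-(p)$.
The loop $\mu=\{p\}\times[0,1]$ is a meridian of $L$.
Its orientation is that of \cite{gs}, namely
$i_-(\gamma_j)\,\mu=\mu\, i_+(\gamma_j)$ in $\pi_1(E(L))$.

If $V$ is a Seifert matrix of $R$, the Alexander polynomial
$\Delta_L(t)$ is $\det(tV-V^T)$, normalized to have lowest degree $0$.
So its degree is at most $m$.

\begin{definition}[\cite{gs}]
The link $L$ is {\it rationally homologically fibered} if
$\deg\Delta_L(t)=2g+n-1$, where $g$ is the minimal genus of a connected
Seifert surface of $L$.
\end{definition}

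\begin{proposition}[cf.\ \cite{ct,gs}]\label{prop:cylinder}
The manifold $M$ is a rational homology cylinder if and only if
$\deg\Delta_L(t)=m$.
\end{proposition}
\begin{proof}
By Alexander duality, the reduced homology of $M\simeq S^3-R$ is $\Z^m$
in degree $1$ and vanishes otherwise. In the basis of $H_1(M)$ dual to
the $\gamma_j$ under linking, the two maps $i_\pm$ are given by $V$ and
$V^T$ (see \cite[Chapter 6]{lickorish}). In $\det(tV-V^T)$, the
coefficients of $t^m$ and of $t^0$ are both $\pm\det V$.
Thus each of the two conditions is equivalent to $\det V\neq0$.
\end{proof}

\section{Invariants of homology cylinders}\label{sec:invariants}

A group $\Gamma$ is {\it poly-torsion-free abelian} (PTFA) if there is a
series
$\Gamma=\Gamma_0\triangleright\Gamma_1\triangleright\dots
\triangleright\Gamma_\ell=\{1\}$
with torsion-free abelian quotients. The group ring $\Z\Gamma$ is then
an Ore domain, so it embeds in its skew field of right fractions $\K$
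(see \cite[Section 2]{cot}).

We follow the conventions of \cite{gs}. Let $X$ be a finite connected
cell complex with base vertex $p$, and let $\rho:\pi_1(X)\to\Gamma$ be a
homomorphism. Deck transformations act on the right, and
$C_*(X;\K)=C_*(\widetilde X)\otimes_{\Z\pi_1(X)}\K$ is a complex of right
$\K$-vector spaces, with a basis given by lifts of the cells.
Matrices act on column vectors. Fix a lift $\widetilde p$ of $p$.
For an edge loop $w$ at $p$, let $\langle w\rangle\in C_1(X;\K)$ be the
chain of its lift starting at $\widetilde p$. This lift ends at
$\widetilde p\,w^{-1}$, so
\begin{equation}\label{eq:lift}
\partial\langle w\rangle=\widetilde p\,(\rho(w)^{-1}-1),\qquad
\langle vw\rangle=\langle v\rangle+\langle w\rangle\rho(v)^{-1}.
\end{equation}

A finite acyclic based complex $C$ over $\K$ has a torsion $\tau(C)$ in
the abelian group $K_1(\K)/\pm1$. As in \cite{gs}, we denote an
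invertible matrix and its class in this group by the same symbol.
We use the following basic properties
(see \cite{milnor,turaev}).
\begin{itemize}
\item[(T1)] If $C$ consists of a single isomorphism $C_{q+1}\to C_q$ with
matrix $A$, then $\tau(C)=A$ for odd $q$ and $\tau(C)=A^{-1}$ for even $q$.
\item[(T2)] Adding a multiple of one basis vector to another does not
change $\tau(C)$. If a subcomplex $C'$ is spanned by part of the basis,
and $C'$ and $C/C'$ are acyclic, then $\tau(C)=\tau(C')\,\tau(C/C')$.
\item[(T3)] Modulo $\pm\rho(\pi_1(X))$, the torsion of a cell complex $X$,
or of a pair, does not depend on the lifts of the cells and is invariant
under simple homotopy equivalences. These include subdivisions,
elementary collapses and the contraction of a tree.
\end{itemize}

The next lemma is due to Strebel \cite{strebel}. We include its proof.

\begin{lemma}\label{lem:strebel}
Let $\Gamma$ be PTFA and let $f$ be a homomorphism between free right
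$\Z\Gamma$-modules of arbitrary rank. If $f\otimes_\Gamma\Z$ is
injective, then so is $f$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial.
Put $\bar f=f\otimes_\Gamma\Z[\Gamma/\Gamma_1]$.
Any finite set of columns of $\bar f$ has a maximal minor whose
augmentation is nonzero. Since $\Z[\Gamma/\Gamma_1]$ is a commutative
domain, these columns are independent, and so $\bar f$ is injective.
Now $f$ is also a map of free $\Z\Gamma_1$-modules, and
$f\otimes_{\Gamma_1}\Z=\bar f$. The induction hypothesis applies.
\end{proof}

\begin{lemma}[cf.\ {\cite[Proposition 2.10]{cot}}]\label{lem:acyclic}
For a rational homology cylinder $M$ and any homomorphism
$\rho:\pi_1(M)\to\Gamma$ to a PTFA group, we have
$H_*(M,i_\pm(\Sigma);\K)=0$.
\end{lemma}
\begin{proof}
Columns over $\Z\Gamma$ with independent augmentations are independent
over $\Z\Gamma$ by Lemma \ref{lem:strebel}, and hence over $\K$ by
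clearing denominators. So each boundary map of $(M,i_\pm(\Sigma))$ has
at least as large a rank over $\K$ as over $\Q$. Therefore
$\dim H_q(M,i_\pm(\Sigma);\K)\le\dim H_q(M,i_\pm(\Sigma);\Q)=0$
for all $q$.
\end{proof}

Put
\[a_j=\langle i_+(\gamma_j)\rangle,\qquad
b_j=\langle i_-(\gamma_j)\rangle\qquad(1\le j\le m).\]
By Lemma \ref{lem:acyclic}, each of the maps $i_\pm$ identifies
$H_1(M,p;\K)$ with the first twisted homology of $(\Sigma,p)\simeq(S,p)$.
Hence the classes $[a_j]$ form a basis of $H_1(M,p;\K)$, and so do the
classes $[b_j]$.

\begin{definition}[\cite{sakasai,gs}]\label{def:invariants}
The {\it Magnus matrix} $r_\Gamma(M)=(r_{ij})\in GL(m,\K)$ is the matrix
of $i_+^{-1}\circ i_-$, that is,
\[[b_j]=\sum_{i=1}^m[a_i]\,r_{ij}\quad\text{in }H_1(M,p;\K).\]
The {\it $\Gamma$-torsion} of $M$ is
$\tau_\Gamma^+(M)=\tau\bigl(C_*(M,i_+(\Sigma);\K)\bigr)
\in K_1(\K)/\pm\rho(\pi_1(M))$.
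\end{definition}

\section{Torsions of rationally homologically fibered link exteriors}
\label{sec:factorization}

Let $L$ be a rationally homologically fibered link, and let $R$ be a
connected Seifert surface of minimal genus. Its complementary sutured
manifold $M$ is a rational homology cylinder by Proposition
\ref{prop:cylinder}. Let $\rho:\pi_1(E(L))\to\Gamma$ be a nontrivial
homomorphism to a PTFA group. Since meridians normally generate
$\pi_1(E(L))$, we can choose $p$ so that $\rho(\mu)\neq1$, and we fix any
such choice. The invariants of $M$ are taken with respect to the
composite $\pi_1(M)\to\pi_1(E(L))\to\Gamma$.
When $C_*(E(L);\K)$ is acyclic, its torsion is denoted by
$\tau_\Gamma(E(L))$.

We first read off a cell structure from (\ref{eq:glue}).
Triangulate $\Sigma$ so that it collapses to the subcomplex $S$, and
extend the resulting triangulation of $\partial M$ over $M$.
Give $\Sigma\times[0,1]$ the product cells.
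Multiplying each elementary collapse of $\Sigma$ by the open interval,
we see that $E(L)$ collapses to $M\cup(S\times[0,1])$.
This is a subdivision of the complex
\[X=M\cup\mu\cup D_1\cup\dots\cup D_m,\]
where the square $D_j=\gamma_j\times[0,1]$ is attached along the loop
$\bigl(i_-(\gamma_j)\mu\bigr)\bigl(\mu\,i_+(\gamma_j)\bigr)^{-1}$.
Finally, contract a maximal tree of $i_+(S)$, keeping the same notation.
Each loop $i_+(\gamma_j)$ is now a single $1$-cell.
These operations do not affect the homology classes in Definition
\ref{def:invariants}, and by (T3) we may compute $\tau_\Gamma(E(L))$ from
$X$ and $\tau^+_\Gamma(M)$ from the pair $(M,i_+(S))$.

\begin{theorem}[Goda--Sakasai \cite{gs}]\label{thm:factorization}
We have $H_*(E(L);\K)=0$ if and only if $I_m-\rho(\mu)r_\Gamma(M)$ is
invertible. In that case
\[\tau_\Gamma(E(L))=\tau_\Gamma^+(M)\cdot
\bigl(I_m-\rho(\mu)r_\Gamma(M)\bigr)\cdot(1-\rho(\mu))^{-1}\]
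holds in $K_1(\K)/\pm\rho(\pi_1(E(L)))$.
\end{theorem}
\begin{proof}
Put $C=C_*(X;\K)$, $t=\rho(\mu)$ and $e=\langle\mu\rangle$.
We take $\widetilde p$, $e$ and the $a_i$ as the lifts of the
corresponding cells, and write $D_j$ also for the lift of the square
whose boundary loop starts at $\widetilde p$. By (\ref{eq:lift}),
\[\partial D_j=\langle i_-(\gamma_j)\mu\rangle
-\langle\mu\,i_+(\gamma_j)\rangle
\equiv b_j-a_jt^{-1}\pmod{e\K}.\]
By the definition of the Magnus matrix, there are chains
$c_j\in C_2(M;\K)$ with
$\partial c_j=b_j-\sum_ia_ir_{ij}$.
Replace each basis vector $D_j$ by $D_j'=D_j-c_j$.
This does not change the torsion, by (T2), and
\begin{equation}\label{eq:key}
\partial D_j'\equiv\sum_{i=1}^m a_i\,(r_{ij}-\delta_{ij}t^{-1})
\pmod{e\K}.
\end{equation}
Hence we have subcomplexes
\[F_1=\operatorname{span}\{\widetilde p,e\}\ \subset\
F_2=\operatorname{span}\{\widetilde p,e,a_1,\dots,a_m,D_1',\dots,D_m'\}
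\ \subset\ C,\]
each spanned by part of the new basis. The successive quotients are as
follows.
\begin{itemize}
\item[(1)] $F_1$ is the map $t^{-1}-1:\K\to\K$ from degree $1$ to degree
$0$. It is acyclic because $t\neq1$.
\item[(2)] $F_2/F_1$ is the map $r_\Gamma(M)-t^{-1}I_m:\K^m\to\K^m$ from
degree $2$ to degree $1$, by (\ref{eq:key}).
\item[(3)] $C/F_2$ is the based complex $C_*(M,i_+(S);\K)$, since the
remaining basis vectors are the cells of $M$ outside $i_+(S)$.
It is acyclic by Lemma \ref{lem:acyclic}.
\end{itemize}
Thus $H_*(C)\cong H_*(F_2/F_1)$, which vanishes exactly when the matrix
in (2) is invertible. In that case (T1) and (T2) give
\[\tau(C)=\tau_\Gamma^+(M)\cdot\bigl(r_\Gamma(M)-t^{-1}I_m\bigr)
\cdot(t^{-1}-1)^{-1}.\]
Multiplying the second factor on the left by $-tI_m$, and $t^{-1}-1$ by
$t$, does not change their classes modulo $\pm\rho(\pi_1(E(L)))$.
This gives both assertions.
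\end{proof}

The theorem is stated in \cite{gs} for surjective $\rho$, under the
assumption $H_*(E(L);\K)=0$. Then $\rho(\pi_1(E(L)))=\Gamma$, and the
equality above is exactly the one given there.

\begin{example}
(1) Suppose that $L$ is fibered with fiber $R$. Then $M$ is a product, so
$C/F_2$ has trivial torsion. Each $i_-(\gamma_j)$ is homotopic to a word
in the $i_+(\gamma_i)$, and (\ref{eq:lift}) shows that $r_\Gamma(M)$ has
its entries in $\Z\Gamma$. These are the two fibering obstructions of
\cite[Section 4]{gs}. In this case the proof above is the classical
calculation for a mapping torus.

\noindent
(2) Let $\Gamma=\langle t\rangle$, and let $\rho$ be the total linking
number with $L$, signed so that $\rho(\mu)=t$. Then $\rho$ is trivial on
$\pi_1(M)$. So $r_\Gamma(M)$ is the matrix $\sigma$ of $i_+^{-1}\circ i_-$
on $H_1(\Sigma;\Q)$, and the determinant of $\tau_\Gamma^+(M)$ is, up to
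sign, the order $|\det V|$ of $H_1(M,i_+(\Sigma))$. Up to $\pm t^k$, the
theorem reads
\[\det\tau_\Gamma(E(L))=\frac{\det V\cdot\det(I_m-t\sigma)}{1-t}
=\frac{\Delta_L(t)}{1-t},\]
which is Milnor's formula.
\end{example}

\begin{remark}
The hypotheses on $L$ and $\Gamma$ enter the proof of Theorem
\ref{thm:factorization} only through (1) and (3). The same proof therefore
works for any compact $3$-manifold $E$ of the form (\ref{eq:glue}) and any
homomorphism $\rho$ from $\pi_1(E)$ to the units of a skew field
$\mathcal K$, provided that $\rho(\mu)\ne1$ and
$H_*(M,i_+(\Sigma);\mathcal K)=0$.
\end{remark}

\begin{remark}
Goda and Sakasai also prove that the torsions can be computed from
{\it any} group presentations of a suitable form
\cite[Sections 4 and 5]{gs}. This is what the results on $3$-manifold
groups mentioned in Section \ref{sec:intro} are needed for. We have
neither used nor reproved that statement.
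\end{remark}

\end{document}
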